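# Homoclinic resonances at every depth, with multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bony, Fujiié, Ramond and Zerzeri located the first band of semiclassical resonances generated by finitely many transversal homoclinic orbits. They did so as a set, with error $o(h/|\ln h|)$. Under the same hypotheses we prove a bijection with multiplicities and error $O(h^{1+\epsilon})$. We also show that every disc of radius $Ch$ contains $O(|\ln h|)$ resonances, all but boundedly many of them close to finitely many lines. Under two further conditions we give the quantization rule and the Weyl law on every line, and find the isolated resonances between the lines. These conditions are automatic for an isotropic barrier, and for a single orbit in dimension two.

## 1. Results

### 1.1 Setting

Let $P=-h^2\Delta+V$ on $\mathbb R^n$ and $p=\xi^2+V$. Throughout we assume the hypotheses of [1, Theorem 4.5].

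* **(H1)** $V$ is real and smooth. Outside a compact set it extends holomorphically to a sector around $\mathbb R^n$, where it tends to $0$ at infinity.
* **(H2)** $V=E_0-\sum\lambda_j^2x_j^2/4+O(x^3)$, with $E_0>0$ and $0<\lambda_1\le\dots\le\lambda_n$.
* **(H3)** The trapped set at energy $E_0$ consists of the origin and $K$ homoclinic orbits $\gamma_k=(x_k,\xi_k)$. Along them, the outgoing and incoming manifolds satisfy $T\Lambda_+\cap T\Lambda_-=\mathbb RH_p$.
* **(H4)** Write $x_k(t)=e^{\pm\lambda_1t}(g^k_\pm+o(1))$ as $t\to\mp\infty$. Then $g_+^k\cdot g_-^l\ne0$ for all $k,l$.

After rescaling $(x,h)$ by $\lambda_1$, we assume **$\lambda_1=1$**. Put $\lambda=\operatorname{diag}(\lambda_j)$ and
$$z=E_0+h\sigma,\qquad s=\tfrac12\operatorname{tr}\lambda-i\sigma,\qquad L=|\ln h|.$$
Resonances are the eigenvalues of the distorted operator $P_\theta$, where $\theta=hL$ and the distortion takes place far away. We regard them as points of the $s$-plane and count them with algebraic multiplicity.

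The barrier top alone would produce resonances near $\Gamma_0=\{-\lambda\cdot\alpha:\alpha\in\mathbb N^n\}$. Let $\Xi$ be an entire function with exactly these zeros, one for each $\alpha$.

Up to conjugation by a diagonal matrix, the quantization matrix of [1, §4.1] is
$$\mathcal Q_{kl}(s)=b_k\,\Gamma(s)\,(ig_+^k\cdot g_-^l)^{-s},\qquad b_k=\frac{|g_-^k|}{\sqrt{2\pi}}\frac{\mathcal M_k^+}{\mathcal M_k^-}\,e^{i\mathcal A_k/h-\frac{i\pi}2(\nu_k+\frac12)} .$$
Here $\mathcal A_k=\int_{\gamma_k}\xi\,dx$ is the action, $\nu_k$ is the Maslov index, and $\mathcal M_k^\pm>0$ are the asymptotic Maslov determinants defined there. Powers are principal values.

### 1.2 Previous results

The main theorem of [1] concerns bounded parts of $\{\operatorname{Re}s\ge\frac12-C/L\}$. It says that the resonances and the zeros of $\det(I-h^{s-1/2}\mathcal Q)$ lie within $o(1/L)$ of each other *as sets*. The exceptional set removed in [1] was identified with $\Gamma_0$ in [2]. Three limitations remain.

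* Multiplicities are only bounded from below. The missing upper bound is called the main weakness of the method in [1, §1.2].
* A better error is known only for $K=1$, again without multiplicities [1, §4.5].
* For $n\ge2$, the description stops at $\operatorname{Re}s=-\frac12$, and below the first band it needs extra hypotheses. It is suggested in [1, §4.4] that most deeper resonances lie near lines, whose position is left open.

Dimension one is better understood; see [6] and [1, §§4.3–4.4]. The later papers [4, 5] treat particular examples. To my knowledge, none of the three limitations has been removed in general.

### 1.3 New results

Two multisets *match on $\Omega$ within $\eta$* if there is a bijection between sub-multisets, containing all their points in $\Omega$, that moves each point by at most $\eta$. All statements are for small $h$. Let $\lambda_*$ be the least $\lambda_j>1$, or $\infty$ if there is none.

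**Theorem 1 (first band).** *Let $0<\delta<\min(1,\lambda_*-1)/(2K+2)$. On each compact subset of $\{\operatorname{Re}s\ge\frac12-\delta\}$, the resonances match the zeros of $\det(I-h^{s-1/2}\mathcal Q(s))$ within $h^\epsilon$, for some $\epsilon>0$.*

**Theorem 2 (any depth).** *For each compact $\Omega\subset\mathbb C$ there is $M$ with the following properties.*

(a) *$\Omega$ contains at most $ML$ resonances.*

(b) *All but at most $M$ of them lie within $M\ln L/L$ of at most $M$ lines $\operatorname{Re}s=\mathrm{const}$. The lines may depend on $h$.*

(c) *On $\Omega$ we have $\|(P_\theta-z)^{-1}\|\le h^{-M}\min(1,\operatorname{dist}(s,\mathrm{Res}))^{-M}$.*

(d) *If $\Omega\cap\Gamma_0=\emptyset$, then for every $N$ the resonances match on $\Omega$, within $h^N$, the zeros of a determinant whose size is independent of $h$ (see Proposition 7).*

To identify the lines we use two conditions.

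* **(N1)** The directions $g_+^k/|g_+^k|$ are pairwise distinct.
* **(N2)** For every $k$ and every $\mu>1$ different from all the $\lambda_j$, the Jacobi equation $\ddot J=-2V''(x_k(t))J$ has no nonzero solution that is $O(e^{\mu t})$ on $\mathbb R$.

Condition (N1) is automatic if $K=1$ or $\lambda_n=1$. Condition (N2) is automatic if $\lambda_2=\dots=\lambda_n$ (Lemma 9).

Under (N2) there is a unique isomorphism $\mathsf N_k:(g_+^k)^\perp\to(g_-^k)^\perp$ with the following property. If $\lambda e=\mu e$, then some Jacobi field satisfies $e^{-\mu t}J\to e$ at $-\infty$ and $e^{-\mu t}J\to\mathsf N_ke$ at $+\infty$. This map commutes with $\lambda$.

On each $(g_\pm^k)^\perp$ choose orthonormal coordinates in which $\lambda=\operatorname{diag}(\lambda_2,\dots,\lambda_n)$. For $\alpha\in\mathbb N^{n-1}$ put $w(\alpha)=\sum_{j\ge2}\alpha_j\lambda_j$. We call these numbers *levels*. Set
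$$d_0(Y,H)=\int_0^\infty r^{s-1}e^{iY\cdot r^\lambda H}\,dr .$$
We only use the derivatives of $d_0$ at points $Y,H\in\ker(\lambda-1)$ with $Y\cdot H\neq0$. They are defined by differentiating under the integral and using $\int_0^\infty r^{u-1}e^{-iar}dr=\Gamma(u)(ia)^{-u}$. With derivatives taken in the transverse coordinates, define
$$T_{k\alpha,l\beta}(s)=\partial_Y^\alpha\partial_H^\beta d_0(g_+^k,-g_-^l),\qquad G_{l\beta,k\alpha}=\delta_{kl}\,b_k\,[\vartheta^\beta\zeta^\alpha]\,e^{-i\zeta\cdot\mathsf N_k^{-1}\vartheta},$$
where the bracket extracts a Taylor coefficient.

For a level $w$, let $T_{<w}$ and $T_{\le w}$ be the corresponding finite sections of $T$. Let $T_w$ be the Schur complement of $T_{<w}$ in $T_{\le w}$, and let $G_w$ be the block of $G$ of level $w$. Put
$$F_w(s)=\Xi(s)\,\det T_{<w}(s)\,\det\big(I-h^{s+w-1/2}\,T_w(s)\,G_w\big).$$
Let $w^-<w<w^+$ be the adjacent levels, taken to be $\mp\infty$ if absent. The strips $\Omega_w=\{\frac12-w^+<\operatorname{Re}s<\frac12-w^-\}$ cover $\mathbb C$.

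**Theorem 3 (all bands).** *Assume (N1) and (N2). Then $F_w$ is entire. On each compact subset of $\Omega_w$, the resonances match its zeros within $h^\epsilon$, for some $\epsilon>0$. Moreover:*

(a) *For small $c>0$ and for $a<b$ outside a discrete set, the rectangle $|\operatorname{Re}s-\frac12+w|\le c$, $a\le\operatorname{Im}s\le b$ contains*
$$K\,\#\{\alpha:w(\alpha)=w\}\,\frac{b-a}{2\pi}\,|\ln h|+O(1)$$
*resonances.*

(b) *On compact subsets of the gap $\frac12-w^+<\operatorname{Re}s<\frac12-w$, the resonances match within $h^\epsilon$ the zeros of the $h$-independent function $\Xi\det T_{\le w}\not\equiv0$.*

(c) *Let $K=1$, and let $\varrho_j$ be the eigenvalues of $\mathsf N_1$, with $\varrho_j$ belonging to the eigenspace of $\lambda_j$. Then the zeros of $F_w$ in $\Omega_w$ are the solutions of*
$$h^{s+w-1/2}\,\mathcal Q(s+w)=\varrho^\alpha,\qquad w(\alpha)=w .$$
*In particular, compact subsets of the gaps contain no resonances, even near $\Gamma_0$.*

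In the variable $z$, the lines are therefore
$$\operatorname{Im}z=-h\sum_{j\ge2}\big(\alpha_j+\tfrac12\big)\lambda_j,\qquad\alpha\in\mathbb N^{n-1}.$$

For $K\ge2$ the function in (b) can have zeros in the gaps. Suppose that $n=K=2$, $\lambda_2=1$, and the two directions have scalar product $c\in(0,1)$. Then $\det T_{\le0}$ is a nonvanishing multiple of $\Gamma(s)^2(1-c^{-2s})$. So the first gap has exactly one resonance near each point $s=i\pi j/\ln c$, $j\in\mathbb Z\setminus\{0\}$.

If $\lambda_2>1$, then (N1) forces $K\le2$. When (N1) or (N2) fails, Theorems 1 and 2 still hold, but we do not locate the deeper lines.

**Method.** We construct a determinant whose zeros are exactly the resonances. The ingredients are resolvent gluing as in [10], a monodromy operator as in [9], and a Laplace transform of long-time WKB solutions as in [3]. An anisotropic rescaling in a normal form then separates the levels.

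## 2. Preliminaries

We use the semiclassical calculus of [12], and write $A\equiv B$ for $A-B=O(h^\infty)$. Fix a large disc $\mathbb D$ in the $s$-plane whose boundary avoids $\Gamma_0$. In §§3–4, estimates are uniform on compact subsets of $\overline{\mathbb D}\setminus\Gamma_0$.

### 2.1 Normal form

Call a function *invariant* if it is annihilated by $\lambda y\cdot\partial_y-\lambda\eta\cdot\partial_\eta$. Let $\mathcal P_\mu$ be the span of the monomials $y^\alpha$ of weight $\lambda\cdot\alpha=\mu$. These are all the smooth solutions of $\lambda y\cdot\partial_yf=\mu f$ near $0$.

**Lemma 4.** *There are symplectic coordinates with linear parts $y=\lambda^{-1/2}(\xi+\lambda x/2)$ and $\eta=\lambda^{-1/2}(\xi-\lambda x/2)$, and a Fourier integral operator quantizing them, which conjugates $P-E_0$ microlocally near $0$ to*
$$Q=\lambda y\cdot hD_y-\tfrac{ih}2\operatorname{tr}\lambda+q(y,hD_y;h),\qquad q\sim\sum h^jq_j .$$
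*All $q_j$ are invariant, $q_0$ vanishes to third order at $0$, and $q_1(0)=0$.*

*Proof.* We recall the Sternberg-type argument; compare [8]. The formal Birkhoff normal form removes all non-invariant monomials. The invariant monomials form a finitely generated monoid, by Dickson's lemma. So Borel's lemma sums any series of them to a smooth invariant function.

We may thus assume that $p-E_0=p^0+f$, with $p^0$ invariant and $f$ flat at $0$. After a further canonical transformation, equal to the identity to infinite order, the local manifolds $\Lambda^0_\pm$ are the coordinate planes.

For $\kappa\in[0,1]$, cut off the non-quadratic part of $p^\kappa=p^0+\kappa f$ near $0$. Along the flow $\varphi^t_\kappa$ of $p^\kappa$, $|y|$ then decays exponentially as $t\to-\infty$, and $|\eta|$ does so as $t\to+\infty$. Any compactly supported $g$ that is flat at $0$ splits as $g_++g_-$, with $g_+$ flat on $\{y=0\}$ and $g_-$ flat on $\{\eta=0\}$. The function
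$$\int_{-\infty}^0g_+\circ\varphi^t_\kappa\,dt-\int_0^\infty g_-\circ\varphi^t_\kappa\,dt$$
is a smooth solution of $H_{p^\kappa}a=g$, flat at $0$.

Taking $g=f$, Moser's path method removes $f$. Now quantize the resulting transformation, so that the Weyl symbol becomes $p^0+O(h^2)$. Conjugation by $\exp(ih^{j-1}\operatorname{Op}a)$ changes the coefficient of $h^j$ by $\pm H_{p^0}a$. Solving first formally, and then by the integral above, makes each coefficient invariant on a fixed neighbourhood. Passing to left symbols preserves invariance. ∎

We suppress this conjugation from the notation. Thus $\Lambda_+^0=\{\eta=0\}$ and $\Lambda_-^0=\{y=0\}$. Let $y^\flat,\eta^\flat$ be the components in $\ker(\lambda-1)$. On the outgoing tail of $\gamma_k$ we have $y^\flat=e^tg_+^k$, and on the incoming tail $\eta^\flat=-e^{-t}g_-^k$.

Since $\partial_\eta^\beta q_j(y,0)\in\mathcal P_{\lambda\cdot\beta}$, the operator $Q$ acts on $\mathcal P_\mu$, modulo $O(h^\infty)$, by a matrix $Q_\mu$. In the basis $(y/\sqrt h)^\alpha$,
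$$\tfrac ih(Q_\mu-h\sigma)=(s+\mu)I+O(h^{1/2}),\tag{1}$$
with a complete expansion in powers of $h^{1/2}$.

### 2.2 Auxiliary operators

Let $\mathcal B=\{|y|,|\eta|<c_0\}$ with $c_0$ small. Fix $r_0$ so that $p^{-1}(E_0)\cap\{|x|\le5r_0\}$ lies in $\mathcal B$ and meets the $\gamma_k$ only along their tails. In a punctured neighbourhood of the origin, $H_p^2|x|^2>0$. Hence $|x|$ keeps increasing there after an *outgoing* point, that is, a point where $x\cdot\xi>0$.

Let $W(x)$ be smooth, zero for $|x|\le4r_0$, positive for $|x|>4r_0$, and equal to $1$ near infinity. Let $S$ be a pseudodifferential operator that is microsupported in $\mathcal B$ and elliptic at $0$, and whose kernel is supported close to $x=x'=0$. Put
$$\hat P=P_\theta-iS^*S,\qquad\tilde P=P-iW,\qquad\check P=\tilde P-iS^*S,$$
and let $\hat R,\tilde R,\check R$ be their resolvents at $z$. We use the standard non-trapping estimate.

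**(R)** *The resolvents $\hat R$ and $\check R$ are holomorphic and polynomially bounded on $\overline{\mathbb D}$. They enlarge the wavefront set of compactly microlocalized data only along forward trajectories in $p^{-1}(E_0)$. For $\check R$, these trajectories stop at $|x|=4r_0$.*

Indeed, every backward trajectory reaches an absorbing region or goes to infinity. So (R) follows from ellipticity, propagation of singularities [11, Appendix E], and the estimates at infinity in [1, §8]. The latter are unaffected by compactly supported terms.

## 3. The barrier top

### 3.1 A long-time parametrix

Write $X=(y,\eta)$. Let $v=e^{i\Psi/h}a$, with $a\sim\sum h^ja_j$, be the WKB solution of
$$(hD_t+q(y,hD_y))v=0,\qquad v|_{t=0}=e^{iy\cdot\eta/h}.$$
The functions $\Psi,a_j$ exist for $t\ge0$ and $(1+t)|X|\le c$. Each of their derivatives is bounded there by a power of $1+t$.

To see this, apply the scaling $(t,X,h)\mapsto(t/\tau,\tau X,\tau^2h)$. It replaces $q_j$ by $\tau^{3-2j}q_j(\cdot/\tau)$. These functions are bounded in $C^\infty$ for $\tau\ge1$, and the first is $O(|X|^3)$. So the rescaled problem is uniformly solvable for $t\le1$ and $|X|\le c$.

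By uniqueness, $\Psi$ and the $a_j$ are invariant. Also $\Psi-y\cdot\eta$ vanishes to third order at $X=0$, and $a_0(t,0)=1$. The Taylor coefficients at $X=0$ are polynomials in $t$, because each is found by integrating earlier ones.

Put $t_*=2L$ and $\mathsf v(t,Z)=v(t,\sqrt hZ)$, where $Z=(Y,H)$. For $t\le t_*$ and $|Z|\le h^{-1/10}$, Taylor's formula gives
$$\mathsf v=e^{iY\cdot H}\Big(1+\sum_{1\le j<N}h^{j/2}\pi_j(t,Z)\Big)+O\big(h^{N/2}(L+|Z|)^{C_N}\big),\tag{2}$$
with polynomials $\pi_j$. The same holds for derivatives in $Z$.

For $X\in\mathcal B$ and $t\le t_*$, set
$$u(t,X)=e^{-t\operatorname{tr}\lambda/2}\,v(t,e^{-t\lambda/2}X),\qquad\Phi(t,X)=\Psi(t,e^{-t\lambda/2}X).$$
The invariance of $q$ and $v$ gives $(hD_t+Q)u=O(h^\infty)$ in $C^\infty$. Moreover, for some $c>0$,
$$\Phi=e^{-t}\big(y^\flat\cdot\eta^\flat+O(e^{-ct})\big),\tag{3}$$
with all derivatives.

Let $u_\mu$ be the part of weight $\mu$ of the Taylor series of $u$ in $\eta$, and define $\mathsf v_\mu$ likewise. By invariance, $u_\mu(t,\cdot,\eta)\in\mathcal P_\mu$. Differentiating the equation at $\eta=0$ gives $(hD_t+Q_\mu)u_\mu=O(h^\infty)$. Define
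$$\mathsf r(y,\eta)=\frac ih\int_0^{t_*}e^{it\sigma}u\,dt+e^{it_*\sigma}\sum_\mu(Q_\mu-h\sigma)^{-1}u_\mu(t_*).\tag{4}$$
The sum is asymptotic. At $t=t_*$ the argument of $\mathsf v$ is $O(h^{1/2})$, so the term of weight $\mu$ is $O(h^{\mu/\lambda_n-C})$ with $C$ independent of $\mu$. For the same reason $u(t_*)\sim\sum u_\mu(t_*)$. Integration by parts now gives
$$(Q-h\sigma)\mathsf r=e^{iy\cdot\eta/h}+O(h^\infty).$$
Let $\hat f$ be the unitary semiclassical Fourier transform. Then
$$R_{\rm loc}f=(2\pi h)^{-n/2}\int\mathsf r(y,\eta)\hat f(\eta)\,d\eta$$
is a microlocal right inverse of $P-z$ in $\mathcal B$.

In (4), the sum and the times $t\ge t_1$ contribute wavefront set only in $\{|\eta|\le Ce^{-t_1}\}$, by (3). Bounded times move wavefront sets forward along trajectories that stay near the origin. Indeed, the characteristics of the eikonal equation for $\Phi$ satisfy $\dot y=\lambda y+O(c_0|y|)$, so in backward time they stay in $|y|<c_0$.

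### 3.2 The operator $\tilde P$

Call a pseudodifferential operator *inner* if it is microsupported in $\mathcal B\cap\{|x|<3r_0\}$.

**Proposition 5.** *Away from $\Gamma_0$, the resolvent $\tilde R$ is polynomially bounded, and $A'\tilde RA\equiv A'R_{\rm loc}A$ for inner $A,A'$. The eigenvalues $\tilde s_j$ of $\tilde P$ near $-\mu\in\Gamma_0$ satisfy*
$$\prod_j(s-\tilde s_j)=(s+\mu)^{\dim\mathcal P_\mu}+O(h^{1/2}).$$

*Proof.* Take a cutoff $A_1$ microsupported in $\mathcal B\cap\{|x|<4r_0\}$. Let it equal $1$ near $p^{-1}(E_0)\cap\{|x|\le3r_0\}$ and near the microsupports of $A$ and $A'$. By ellipticity and the preceding paragraph, $[P,A_1]R_{\rm loc}A$ produces only outgoing wavefront set in $|x|>3r_0$. By (R), $\check R$ does not bring it back to $|x|<3r_0$. Hence
$$R_A=(A_1-\check R[P,A_1])R_{\rm loc}A$$
satisfies $(\tilde P-z)R_A\equiv A$. It follows that $(\tilde P-z)(\check R-iR_{S^*}S\check R)\equiv I$. Since $\tilde P-z$ is Fredholm of index $0$,
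$$\tilde R\equiv\check R-iR_{S^*}S\check R,\qquad\tilde RA\equiv R_A.\tag{5}$$
This proves the first assertion.

Next let $\Pi_m=-\frac h{2\pi i}\oint\sigma^m\tilde R\,d\sigma$, integrated over a small circle around the point $s=-\mu$. In (5), only the term of weight $\mu$ in (4) contributes. So the range of $\Pi_0$ is microlocalized on $\Lambda_+^0$.

Take an inner $A$ equal to $1$ near $p^{-1}(E_0)\cap\{|x|\le r_0\}$. Then $S\check R(1-A)\Pi_0\equiv0$ by (R). The identity $\tilde R=\check R-i\tilde RS^*S\check R$ now gives $\Pi_m(1-A)\Pi_0\equiv0$ in trace norm. Therefore $\operatorname{tr}\Pi_m\equiv\operatorname{tr}(\Pi_mA)$, and this can be computed from $R_{\rm loc}$.

The corresponding contour integral of (4) is
$$(Q_\mu/h)^me^{it_*Q_\mu/h}u_\mu(t_*)\equiv(Q_\mu/h)^mu_\mu(0).$$
The kernel $u_\mu(0)$ represents the Taylor projection $f\mapsto\sum_{\lambda\cdot\beta=\mu}\partial^\beta f(0)y^\beta/\beta!$ onto $\mathcal P_\mu$. Thus $\operatorname{tr}\Pi_m\equiv\operatorname{tr}(Q_\mu/h)^m$ for every $m\ge0$. Newton's identities and (1) finish the proof. ∎

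### 3.3 The transition kernel

A *complete expansion* will mean an asymptotic expansion in terms $h^\nu L^bf_{\nu b}(s)$. Here $\nu\to\infty$, finitely many $b\in\mathbb N$ occur for each $\nu$, and $f_{\nu b}$ is meromorphic with poles in $\Gamma_0$. Fix
$$0<\epsilon_0<\tfrac12\min(1,\lambda_*-1).$$

Let $\psi$ be a cutoff with small support, equal to $1$ near $0$. Write $\mathsf r=\mathsf r^0+\frac ihh^sd$, where $\mathsf r^0$ is the integral in (4) with the factor $1-\psi(e^{-t})$ inserted. Introduce the rescaled variables
$$Z=(Y,H)=h^{(\lambda-1)/2}(y,\eta).$$

**Lemma 6.** *On a given compact subset of $\mathcal B\cap\{y^\flat\cdot\eta^\flat\ne0\}$, every derivative $\partial_Z^\gamma d$ has a complete expansion, and*
$$\partial_Z^\gamma d(y,\eta)=(\partial^\gamma d_0)(y^\flat,\eta^\flat)+O(h^{\epsilon_0}).$$
*In particular, $d$ is bounded in $C^\infty$ as a function of $(y,\eta)$.*

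*Proof.* Substitute $e^{-t}=hr$. The integral part of $d$ becomes
$$\int_h^\infty\psi(hr)\,r^{s-1}\,\mathsf v(L-\ln r,r^{\lambda/2}Z)\,dr .$$

*The part $r\ge1$.* By (3), each integration by parts in $t$ gains a factor $r^{-1}$. So for any small $\epsilon'>0$ we may replace $\psi(hr)$ by $\psi(h^{\epsilon'}r)$, modulo $O(h^\infty)$.

Insert (2), and expand by Taylor's formula in the components of $Z$ with $\lambda_j>1$. These components are $O(h^{(\lambda_j-1)/2})$. The remainders have arbitrarily high order once $\epsilon'$ is small enough. Each term is a multiple of
$$h^\nu L^b\int_1^\infty\psi(h^{\epsilon'}r)\,r^{s+\mu-1}(\ln r)^{b'}e^{iry^\flat\cdot\eta^\flat}dr .$$
Modulo $O(h^\infty)$, this integral is an $h$-independent entire function of $s$.

*The part $r\le1$, together with the sum in (4).* Fix a large $\mu_0$. For $\mu\le\mu_0$, the equation for $u_\mu$ shows that its two contributions add up to
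$$\big[\tfrac ih(Q_\mu-h\sigma)\big]^{-1}\mathsf v_\mu(L,Z)+O(h^\infty).$$
This is expanded by (1) and (2).

The rest, $\mathsf v-\sum_{\mu\le\mu_0}\mathsf v_\mu$, is $O(r^{\mu_0/\lambda_n})$ at the point $r^{\lambda/2}Z$, with all $Z$-derivatives. So (2) can be integrated term by term. Replacing the lower limit $h$ by $0$, and dropping the terms $\mu>\mu_0$ of the sum, costs $O(h^{\mu_0/\lambda_n-C})$.

This gives the complete expansion, and every correction has $\nu\ge\frac12\min(1,\lambda_*-1)$. In the leading term, the weights $\mu\le\mu_0$ of $e^{iY\cdot r^\lambda H}$ are subtracted on $(0,1)$ and restored with the factors $(s+\mu)^{-1}$. This is exactly the analytic continuation that defines $d_0$. ∎

## 4. A finite determinant

Put
$$\mathcal Z(s)=\frac{\det(I+iS\hat RS^*)}{\det(I+iS\check RS^*)},\qquad\mathcal Z^\sharp(s)=\mathcal Z(s)\prod_{\tilde s_j\in\mathbb D}(s-\tilde s_j).$$
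The numerator and denominator are perturbation determinants. Their zeros are the eigenvalues of $P_\theta$ and of $\tilde P$ respectively, with algebraic multiplicities. Hence **$\mathcal Z^\sharp$ is holomorphic in $\mathbb D$, and its zeros are exactly the resonances, with multiplicities.**

Write $\mathcal Z\doteq\det(I-\mathsf M)$ if $\mathcal Z=(1+O(h^\infty))\det(I-\mathsf M+E)$ with $\|E\|_{\rm tr}=O(h^\infty)$. In this relation we may replace $\mathsf M_1\mathsf M_2$ by $\mathsf M_2\mathsf M_1$, provided that both factors are polynomially bounded, one of them in trace norm. Indeed,
$$\det(I+E-\mathsf M_1\mathsf M_2)=\det(I+E)\det(I-\mathsf M_2(I+E)^{-1}\mathsf M_1).$$
All negligible errors below carry a compactly microlocalized factor, so they are also negligible in trace norm.

### 4.1 Gluing

Let $\chi(x)$ equal $1$ for $|x|\le r_0$ and $0$ for $|x|\ge2r_0$. Let $\gamma_k^+$ be the outgoing arc of $\gamma_k$ in the shell $r_0\le|x|\le2r_0$. Fix $t_0$ so that each $\gamma_k^-=\exp(t_0H_p)\gamma_k^+$ lies in $\Lambda_-^0\cap\{|x|<r_0\}$. Put $\gamma^\pm=\bigcup_k\gamma_k^\pm$ and $\mathcal U=e^{-it_0(P-z)/h}$.

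We use three facts about trajectories of energy $E_0$.

1. The sets $\gamma^\pm$ have disjoint neighbourhoods $O_\pm$ such that no trajectory goes from $O_-$ to $O_+$ within $|x|\le4r_0$. This is [1, Lemma B.1], together with (H4) and compactness.
2. A trajectory starting close enough to $\gamma^-\cup\{0\}$ first crosses the shell, if it does so at all, as close as we wish to $\Lambda_+^0$.
3. A compact subset of $\Lambda_+$ disjoint from the trapped set has a neighbourhood whose forward trajectories escape to infinity and avoid a fixed ball around $x=0$.

Choose cutoffs $B=\sum B_k$ and $B'$ microsupported very close to $\gamma^+$, with $B=1$ near $\gamma^+$ and $B'B\equiv B$. Then take the support of $S$ small enough. By (R) and these facts,
$$S\hat R(1-B)[P,\chi]\check RS^*\equiv0,\qquad B'\check R\,\mathcal UB'\equiv0,\qquad S\hat R[P,\chi]\check R\,\mathcal UB'\equiv0.\tag{6}$$
For the first relation, apply fact 3 to the part of $\Lambda_+^0$ in the shell that lies in the microsupport of $1-B$. For the third, apply it to the part outside $O_+$.

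We also have
$$(\hat P-z)\,\frac ih\int_0^{t_0}e^{-it(P-z)/h}B'\,dt\equiv B'-\mathcal UB',$$
and the integral is microlocalized away from $S$. Hence $S\hat RB'\equiv S\hat R\,\mathcal UB'$.

Since $(\hat P-z)\chi\check R=\chi+[P,\chi]\check R$, we have $S(\hat R-\check R)\equiv-S\hat R[P,\chi]\check R$ on data microlocalized in $|x|<r_0$. Using this twice, together with (6), gives
$$S(\hat R-\check R)S^*\equiv-S\hat R\,\mathcal UB'B[P,\chi]\check RS^*\equiv-S\check R\,\mathcal UB'B[P,\chi]\check RS^*.$$
The resolvent identity gives
$$(I+iS\check RS^*)^{-1}=I-iS\tilde RS^*,\qquad(I-iS\tilde RS^*)S\check R=S\tilde R,\qquad i\check RS^*S\tilde R=\check R-\tilde R.$$
Consequently, using (6) once more,
$$\mathcal Z\doteq\det\big(I-iS\tilde R\,\mathcal UB'\cdot B[P,\chi]\check RS^*\big)\doteq\det\big(I-B[P,1-\chi]\tilde R\,\mathcal UB'\big).\tag{7}$$

### 4.2 Restriction to sections

Choose times $t_k^\pm$ with $\gamma_k(t_k^+)=(y_k,0)\in\gamma_k^+$ and $\gamma_k(t_k^-)=(0,\eta_k)\in\gamma_k^-$. The hyperplanes
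$$\Sigma_k^+=y_k+(g_+^k)^\perp\subset\mathbb R^n_y,\qquad\Sigma_k^-=\eta_k+(g_-^k)^\perp\subset\mathbb R^n_\eta$$
are transverse to the flow. Give them the transverse coordinates $y'$ and $\eta'$, centred at $y_k$ and $\eta_k$.

Near the compact arc of $\gamma_k$ from $\gamma_k^+$ to $\gamma_k^-$, there is an elliptic Fourier integral operator $\mathcal V_k$ with $(P-E_0)\mathcal V_k\equiv\mathcal V_khD_t$. It is obtained from [12, Theorem 12.3] and extended along the arc by the propagator. Put
$$\mathcal E_kf=\mathcal V_k(e^{i\sigma t}\otimes f),\qquad\mathcal J_kf=\int e^{-i\sigma t}(\mathcal V_k^{-1}f)(t,\cdot)\,dt.$$

Near $\gamma_k^+\times\gamma_l^-$, the operator $\tilde R$ is annihilated by $P-z$ on both sides. So microlocally there it equals $\mathcal E_k\mathcal T_{kl}\mathcal J_l$, for some operator $\mathcal T_{kl}$ on $\mathbb R^{n-1}$.

Define $\mathcal C_k^+f=(\mathcal E_kf)|_{\Sigma_k^+}$. Define $\mathcal C_k^-g=\mathcal J_kf$, where $\hat f=g\,\delta_{\Sigma_k^-}$. Both are understood microlocally near the base points. By transversality they are elliptic Fourier integral operators of order $0$.

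The kernel $\mathsf r^0$ does not contribute near $\gamma_k^+\times\gamma_l^-$, because the local flow does not join these arcs in bounded time. So Proposition 5 gives
$$\mathcal C_k^+\mathcal T_{kl}\mathcal C_l^-\equiv\tfrac ihc_h\mathbf d_{kl},\qquad c_h=h^s(2\pi h)^{-n/2}.$$
Here $\mathbf d_{kl}$ has kernel $d|_{\Sigma_k^+\times\Sigma_l^-}$, cut off near $(y_k,\eta_l)$. None of these constructions involves $B$ or $B'$, so we take those cutoffs small enough for them.

The operator $\mathcal X_k=\mathcal J_k\,\mathcal UB_k\frac ih[P,1-\chi]\mathcal E_k$ is pseudodifferential with small microsupport. It equals $I$ near $0$, because it integrates the $t$-derivative of a cutoff going from $0$ to $1$. Therefore (7) becomes
$$\mathcal Z\doteq\det(I-c_h\mathbf d\,\mathcal G),\qquad\mathcal G=\bigoplus_k\mathcal G_k,\qquad\mathcal G_k=(\mathcal C_k^-)^{-1}\mathcal X_k(\mathcal C_k^+)^{-1}.\tag{8}$$

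The operator $\mathcal G_k$ quantizes the Poincaré map $(y'_{\rm out},\eta'_{\rm out})\mapsto(y'_{\rm in},\eta'_{\rm in})$ along $\gamma_k$. Hypothesis (H3) says exactly that $\partial y'_{\rm in}/\partial y'_{\rm out}$ is invertible at $0$. Put
$$\mathsf A_k=e^{-t_k^-\lambda}\,\frac{\partial y'_{\rm in}}{\partial y'_{\rm out}}(0)\,e^{t_k^+\lambda}.$$
The Poincaré map thus has a generating function $\phi_k(\vartheta,\zeta)$, where $\vartheta=y'_{\rm in}$, $\zeta=\eta'_{\rm out}$ and $d\phi_k(0)=0$. The kernel of $\mathcal G_k$ is
$$\mathcal G_k(\eta',y')=(2\pi h)^{-3(n-1)/2}\iint e^{i(\phi_k(\vartheta,\zeta)-\vartheta\cdot\eta'-\zeta\cdot y')/h}c_k(\vartheta,\zeta;\sigma,h)\,d\vartheta\,d\zeta .$$
The symbol $c_k$ is classical and holomorphic in $\sigma$. Its principal part at $0$ is a nonzero constant times $e^{i\sigma(t_k^--t_k^+)}$.

### 4.3 Stationary phase

For a test function $F(\eta',y')$, stationary phase at the only critical point, the origin, gives
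$$\iint F\,\mathcal G_k\sim(2\pi h)^{\frac{n-1}2}\sum_{\alpha,\beta}h^{\frac{|\alpha|+|\beta|}2}\,m^k_{\beta\alpha}\,\partial_{\eta'}^\beta\partial_{y'}^\alpha F(0),\tag{9}$$
where
$$m^k_{\beta\alpha}=\frac1{\alpha!\beta!}(\sqrt hD_\vartheta)^\beta(\sqrt hD_\zeta)^\alpha\big(c_ke^{i\phi_k/h}\big)(0).$$
Each remainder is controlled by finitely many derivatives of $F$. Define
$$\begin{aligned}T^h_{k\alpha,l\beta}&=e^{(s+w(\alpha))t_k^+-(s+w(\beta))t_l^-}\;\partial_Y^\alpha\partial_H^\beta d(y_k,\eta_l),\\G^h_{l\beta,k\alpha}&=\delta_{kl}\,(2\pi)^{-1/2}\,e^{(s+w(\beta))t_k^--(s+w(\alpha))t_k^+}\;m^k_{\beta\alpha},\\\mathsf a&=\operatorname{diag}\big(h^{(s+w(\alpha)-1/2)/2}\big).\end{aligned}$$

**Proposition 7.** *For every $N$, if these matrices are truncated at a sufficiently high level, then*
$$\mathcal Z=\det(I-\mathsf a\,T^h\,\mathsf a\,G^h)+O(h^N).\tag{10}$$
*Their entries have complete expansions, apart from the factors $e^{i\mathcal A_k/h}$. Moreover $T^h=T+O(h^{\epsilon_0})$ and $G^h=G^\sharp+O(h^{1/2})$, where*
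$$G^\sharp_{l\beta,k\alpha}=\delta_{kl}\,b_k\,[\vartheta^\beta\zeta^\alpha]\exp\big(-i\zeta\cdot\mathsf A_k^{-1}\vartheta-i\phi_k^-(\vartheta)-i\phi_k^+(\zeta)\big)\tag{11}$$
*for some quadratic forms $\phi_k^\pm$.*

*Proof.* For any $m$ we may replace $\mathbf d\,\mathcal G$ in (8) by
$$\langle D\rangle^m\mathbf d\langle D\rangle^m\cdot\langle D\rangle^{-m}\psi_1\mathcal G\psi_1\langle D\rangle^{-m},$$
where $\psi_1$ is a cutoff equal to $1$ on the supports of the kernel of $\mathbf d$. Call $\mathsf M$ this operator multiplied by $c_h$. By Lemma 6, the first factor is bounded in trace norm. For large $m$, (9) approximates the second factor by a finite-rank operator, in norm and to any prescribed order.

In particular, $\mathsf M$ is the sum of an operator of fixed rank and norm $O(h^{-C})$, and an operator of bounded trace norm. Hence
$$\det(I+|\mathsf M+E|)=O(h^{-C'})\qquad\text{for }\|E\|_{\rm tr}\le1,\tag{12}$$
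with $C'$ independent of $N$. By Cauchy's inequality, a small perturbation $E$ changes $\det(I-\mathsf M)$ by $O(h^{-C'}\|E\|_{\rm tr})$. So we may truncate (9).

We have $\partial_{y'}^\alpha=h^{(w(\alpha)-|\alpha|)/2}\partial_Y^\alpha$, and similarly for $\eta'$. Also $c_h(2\pi h)^{(n-1)/2}=(2\pi)^{-1/2}h^{s-1/2}$. After a diagonal conjugation, the truncated determinant is therefore (10).

The assertion on $T^h$ follows from Lemma 6 and the homogeneity
$$d_0(e^{t\lambda}Y,H)=d_0(Y,e^{t\lambda}H)=e^{-st}d_0(Y,H).$$
Modulo $O(h^{1/2})$, only $c_k(0)$ and the $2$-jet of $\phi_k$ enter $m^k_{\beta\alpha}$. This gives (11) with some $b_k'=\mathrm{const}\cdot e^{i\phi_k(0)/h}$ in place of $b_k$. The constant is independent of $s$, because $s+i\sigma$ is.

It remains to identify $b_k'$. Take $\sigma$ real, and let $u_0=\mathcal E_k(\mathcal C_k^+)^{-1}1$. This is a Lagrangian solution on $\Lambda_+$ along $\gamma_k$. The function $u_1=\tilde R\,\mathcal UB_k[P,1-\chi]u_0$ solves $(P-z)u_1=0$ microlocally near the origin. Its incoming data equal $u_0$ near $\gamma_k$ and vanish elsewhere on $\Lambda_-^0$. By the computation above, its value at $y_k$ is $h^{s-1/2}(b_k'T_{k0,k0}+o(1))$.

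On the other hand, [1, Corollary A.3 and the proof of Lemma 11.5] show that, for such incoming data, one turn multiplies the amplitude on $\gamma_k$ by $h^{s-1/2}(\mathcal Q_{kk}+o(1))$. Since $\mathcal Q_{kk}=b_kT_{k0,k0}$, we get $b_k'=b_k+o(1)$. Both have the form $\mathrm{const}\cdot e^{i\,\mathrm{const}/h}$, so they are equal. ∎

By the Cauchy–Binet formula, the determinant in (10) equals
$$\sum_{|I|=|J|}(-1)^{|I|}\,\mathsf a_I\,\mathsf a_J\,\det T^h_{IJ}\,\det G^h_{JI},\qquad\mathsf a_I=\prod_{i\in I}\mathsf a_i .\tag{13}$$

## 5. Proofs of Theorems 1 and 2

The next lemma handles crossings of zeros, uniformly in the oscillating factors $e^{i\mathcal A_k/h}$.

**Lemma 8.** *Let $\mathcal F$ be a finite-dimensional normed space of holomorphic functions on $\mathbb D$, let $\Omega\Subset\mathbb D$ be open, and fix $m$. There are $J$ and $c>0$ with the following property. Let $F=\sum_{j=0}^mh^{js}f_j$, with $f_j\in\mathcal F$ not all zero, and put $\omega(s)=\max_j|h^{js}|\,\|f_j\|$. Then $F$ has at most $J$ zeros in each disc of radius $1/L$ centred in $\Omega$, and*
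$$|F(s)|\ge c\,\omega(s)\min\big(1/L,\operatorname{dist}(s,F^{-1}(0))\big)^J\qquad(s\in\Omega).$$
*Consequently, if $\tilde F$ is holomorphic and $|\tilde F-F|\le h^a\omega$ on $\Omega$ with $a>0$, then the zeros of $F$ and $\tilde F$ match on compact subsets of $\Omega$ within $h^\epsilon$, for every $\epsilon<a/J$.*

*Proof.* By compactness there is $J_0$ such that $\max_{i\le J_0}|f^{(i)}(s)|\ge c\|f\|$ for all $f\in\mathcal F$ and $s\in\overline\Omega$. For $|\zeta|\le3$, Taylor's formula gives
$$F(s+\zeta/L)=\sum_je^{-j\zeta}p_j(\zeta)+O(\omega(s)L^{-J_0-1}).$$
The $p_j$ are polynomials of degree at most $J_0$, and the largest modulus $\nu$ of their coefficients is at least $c\,\omega(s)L^{-J_0}$.

The functions $\zeta^ie^{-j\zeta}$ are linearly independent. So the functions $\nu^{-1}F(s+\zeta/L)$ form a normal family with no zero limit. They therefore have boundedly many zeros $\zeta_i$ in $|\zeta|\le2$, and their modulus at $0$ is at least $c\prod|\zeta_i|$. This proves the first two assertions.

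For the last one, take $\epsilon<\epsilon'<a/J$. Outside the discs of radius $h^{\epsilon'}$ around the zeros of $F$, we have $|\tilde F-F|\le|F|/2$. Each component of their union consists of at most $J$ discs. Apply Rouché's theorem to each component. ∎

**Proof of Theorem 1.** Increase $\delta$ slightly, and choose $\epsilon_0>(K+1)\delta$. The region $\operatorname{Re}s\ge\frac12-\delta$ avoids $\Gamma_0$. There, the $K$ entries of $\mathsf a$ of level $0$ are $O(h^{-\delta/2})$, and all the others are $O(h^{(1-\delta)/2})$. So (13) gives
$$\mathcal Z=\det(I-h^{s-1/2}\mathcal Q)+O(h^{\epsilon_0-(K+1)\delta}).$$
Multiply by a fixed polynomial with zeros in $\Gamma_0$ to clear the poles. The determinant then has the form required in Lemma 8. Its coefficient $f_0$ is fixed and nonzero, so $\omega\ge c$. Lemma 8 gives the theorem. ∎

**Proof of Theorem 2.** By (10) and the maximum principle, $|\mathcal Z^\sharp|\le h^{-C}$ on $\mathbb D$. By (13), $|\mathcal Z^\sharp(1)|\ge c$. Jensen's formula gives (a).

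Truncate the complete expansions in (10) at high order, and clear their poles by a fixed polynomial $\pi$. Using the maximum principle near $\Gamma_0$, we obtain on all of $\mathbb D$
$$\pi\mathcal Z^\sharp=F+O(h),\qquad F=\sum_{j=0}^mh^{js}f_j .$$
The $f_j$ depend on $h$, but they lie in a fixed finite-dimensional space. Also $f_0=\pi\prod(s-\tilde s_j)$ has norm at least $c$. So Lemma 8 applies.

For (b), take the lines on which two of the nonzero quantities $|h^{js}|\,\|f_j\|$ coincide. At distance more than $M\ln L/L$ from all of them, one of these quantities exceeds the others by a factor $L^M$. At a zero of $F$ there, the dominant term satisfies $|f_j(s)|\le CL^{-M}\|f_j\|$. For large $M$, Lemma 8 applied to $f_j$ puts $s$ within $1/L$ of a zero of $f_j$. By compactness, $f_j$ has boundedly many zeros near $\Omega$. So $F$ has only boundedly many such zeros, which proves (b).

Outside the small discs in the proof of Lemma 8, we have $|\mathcal Z^\sharp|\ge h$. On each component of their union, divide $\mathcal Z^\sharp$ by its at most $J$ zero factors and apply the minimum principle. This gives
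$$|\mathcal Z^\sharp(s)|\ge h\min(1,\operatorname{dist}(s,\mathrm{Res}))^J.\tag{14}$$
Now (d) follows from (14), Rouché's theorem, and (10) with the expansions of the entries truncated at high order.

For (c), first stay outside the small discs and outside fixed discs around $\Gamma_0$. By (12),
$$\|(I-\mathsf M)^{-1}\|\le\frac{\det(I+|\mathsf M|)}{|\det(I-\mathsf M)|}\le h^{-C}.$$
Negligible errors and exchanges of factors preserve polynomial bounds on inverses. Going back through §4, we find that $(I+iS\hat RS^*)^{-1}$ is polynomially bounded there, and hence so is $(P_\theta-z)^{-1}$. By the maximum principle, the holomorphic family $\mathcal Z^\sharp(s)(P_\theta-z)^{-1}$ is polynomially bounded on all of $\Omega$. Together with (14), this gives (c). ∎

## 6. Proof of Theorem 3

**Lemma 9.** *Condition (N2) holds if $\lambda_2=\dots=\lambda_n$. Under (N2), the maps $\mathsf N_k$ exist and are unique, and $G^\sharp=\mathcal L_-G\,\mathcal L_+^t$, where $\mathcal L_\pm$ are lower unitriangular with respect to the levels.*

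*Proof.* Drop the index $k$. Let $E_{\le\mu}$ and $E_{>\mu}$ be the spectral subspaces of $\lambda$ in the transverse coordinates.

The function $\partial_{y_i}\partial_{\eta_j}q_0(y,0)$ has weight $\lambda_j-\lambda_i$ and no constant term. So on the outgoing tail, for a variation tangent to $\Lambda_+$, the vector $e^{-t\lambda}\delta y(t)$ evolves by block *lower* unitriangular matrices that are polynomial in $t$.

In the same way, on the incoming tail it evolves by block *upper* unitriangular matrices. There $\delta\eta$ solves a contracting system with a source of size $O(e^{-t}|\delta y|)$.

A Jacobi field that decays at $-\infty$ is tangent to $\Lambda_+$. It follows that the fields excluded by (N2) correspond to the nonzero vectors of $\mathsf AE_{>\mu}\cap E_{\le\mu}$. If $\lambda_2=\dots=\lambda_n$, one of the two spaces is zero, so (N2) holds.

In general, (N2) says that all leading block minors of $\mathsf A^{-1}$ are nonzero. Hence
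$$\mathsf A^{-1}=\mathsf L\,\mathsf N^{-1}\mathsf U,$$
with $\mathsf L$ block lower unitriangular, $\mathsf U$ block upper unitriangular, and $\mathsf N$ block diagonal.

Let $\lambda e=\mu e$. The variation with rescaled outgoing datum $\mathsf Le$ has rescaled incoming datum $\mathsf U^{-1}\mathsf Ne$. So $e^{-\mu t}\delta y$ tends to $e$ at $-\infty$ and to $\mathsf Ne$ at $+\infty$. For $\mu=1$, there is no component along $g_-$, by conservation of energy. At both ends, $\delta x$ is asymptotic to $\mu^{-1/2}\delta y$. Thus $\mathsf N$ has the property stated in §1.3. Two fields with the same $e$ differ by a field excluded by (N2), which gives uniqueness.

Finally, the exponential in (11) is
$$e^{-i\phi^-(\vartheta)}\,e^{-i\phi^+(\zeta)}\exp\big(-i(\mathsf L^t\zeta)\cdot\mathsf N^{-1}(\mathsf U\vartheta)\big).$$
Now $e^{-i\phi^-(\vartheta)}(\mathsf U\vartheta)^\beta$ equals $\vartheta^\beta$ plus monomials of higher level. The same is true of $e^{-i\phi^+(\zeta)}(\mathsf L^t\zeta)^\alpha$. This is the stated factorization. ∎

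The matrix $G$ is block diagonal by levels. Each $G_w$ is invertible, because up to diagonal factors it consists of symmetric powers of the $\mathsf N_k^{-1}$. Hence $|\det G^\sharp_{<w}|$ is a nonzero constant, and the Schur complement of $G^\sharp_{<w}$ in $G^\sharp_{\le w}$ is $G_w$.

**Lemma 10.** *The product of $\Xi$ with any minor of $T$ is entire. Under (N1), $\det T_{\le w}\not\equiv0$ for every level $w$.*

*Proof.* The poles of $d_0$ are simple and lie in $\Gamma_0$. The residue at $s=-\mu$ is $\sum_{\lambda\cdot\beta=\mu}i^{|\beta|}Y^\beta H^\beta/\beta!$, a kernel of rank $\dim\mathcal P_\mu$. So any minor of $T$ has a pole of order at most $\dim\mathcal P_\mu$ there. This proves the first assertion.

By time reversal, the directions of the $g_-^l$ are a permutation of the directions $\omega_k$ of the $g_+^k$. Reordering the columns and using homogeneity, we may assume that $g_\pm^k=\omega_k$, with the same transverse coordinates on both sides. The diagonal blocks are then
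$$T_{k\alpha,k\beta}=\delta_{\alpha\beta}\,\alpha!\,i^{|\alpha|}\,\Gamma(s+w(\alpha))\,i^{-s-w(\alpha)}.\tag{15}$$
Every other entry is a finite linear combination of terms $\Gamma(s+u)(i\omega_k\cdot\omega_l)^{-s-u}$.

Take $s=\tau(-1+i)$ with $\tau\to+\infty$. Then $\Gamma(s+u)/\Gamma(s)\sim s^u$. The ratio $|(i\omega_k\cdot\omega_l)^{-s}/i^{-s}|$ equals $|\omega_k\cdot\omega_l|^\tau$ if the scalar product is positive, and is at most $e^{-\pi\tau}$ if it is negative. By (N1), this ratio is exponentially small for $k\ne l$. So the diagonal (15) dominates, and the determinant is nonzero for large $\tau$. ∎

**Proof of Theorem 3.** Put $\Theta=h^{s+w-1/2}$ and $m=K\#\{\alpha:w(\alpha)=w\}$. Let $I_<$ and $I_\le$ be the sets of indices of level $<w$ and $\le w$.

On a compact subset of $\Omega_w$ there is $c>0$ such that $|\mathsf a_i|\ge h^{-c}$ for $i\in I_<$, and $|\mathsf a_i|\le h^c$ for $i\notin I_\le$. So the leading terms of (13) are those with $I_<\subset I,J\subset I_\le$. By Sylvester's identity, each such minor is the determinant of the $I_<$-block times a minor of the Schur complement.

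Replace $\Xi$ by the monic polynomial with the same zeros in $\mathbb D$. Propositions 5 and 7 and Lemma 9 then give, away from $\Gamma_0$,
$$\frac{(-1)^{|I_<|}\,\mathcal Z^\sharp}{\mathsf a_{I_<}^2\det G^\sharp_{<w}}=F_w+O\big(h^{a}\max(1,|\Theta|)^m\big),\qquad a=\min(c,\epsilon_0).\tag{16}$$

By Lemma 10, both the left side and $F_w$ are holomorphic across $\Gamma_0$. On a disc of radius $\rho$, the weight $\max(1,|\Theta|)^m$ varies by a factor of at most $h^{-2m\rho}$. Taking $\rho$ small and using the maximum principle, we see that (16) also holds near $\Gamma_0$, with $a/2$ in place of $a$.

Write $F_w=\sum_{j=0}^m\Theta^jf_j$. The $f_j$ lie in a fixed finite-dimensional space, and
$$f_0=\Xi\det T_{<w},\qquad f_m=(-1)^m\,\Xi\det T_{\le w}\,\det G_w .$$
By Lemmas 9 and 10, both have constant nonzero norm. So $\omega\ge c\max(1,|\Theta|)^m$ in Lemma 8, and that lemma proves the main assertion.

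(b) On compact subsets of the gap, $|\Theta|\ge h^{-c}$. Hence $\Theta^{-m}F_w=f_m+O(h^c)$, and Rouché's theorem applies.

(a) Choose $a$ and $b$ different from the imaginary parts of the zeros of $f_0f_m$ in the strip $|\operatorname{Re}s-\frac12+w|\le c$. A slight decrease of $c$ alters the count by $O(1)$. So we may assume that $f_0f_m$ has no zeros on the boundary of the rectangle.

We apply the argument principle to $F_w$. On the right side, $f_0$ dominates, and the argument varies by $O(1)$. On the left side, $\Theta^mf_m$ dominates, and the argument varies by $m(b-a)L+O(1)$. On the other two sides, $\arg\Theta$ is constant, and one of these two terms dominates outside a segment of length $O(1/L)$. On that segment, the number of zeros and the variation of the argument are bounded, by the normal family argument of Lemma 8. This gives the count.

(c) If $K=1$, time reversal shows that $g_+$ is a positive multiple of $g_-$. So $T$ is diagonal, as in (15), and $T_wG_w$ has eigenvalues $\mathcal Q(s+w)\varrho^{-\alpha}$ for $w(\alpha)=w$. Up to a nonvanishing factor, $F_w$ therefore equals
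$$\Big[\Xi(s)\prod_{w(\alpha)\le w}\Gamma(s+w(\alpha))\Big]\prod_{w(\alpha)=w}\frac{1-\Theta\,\mathcal Q(s+w)\,\varrho^{-\alpha}}{\Gamma(s+w)} .$$
The bracket is entire, and its zeros satisfy $\operatorname{Re}s\le-w^+$, so they lie outside $\Omega_w$. The other factors are entire and do not vanish at the poles of $\Gamma(s+w)$. So the zeros of $F_w$ in $\Omega_w$ are those stated. The last assertion follows from (b), since $\Xi\det T_{\le w}$ is a nonvanishing multiple of the bracket. ∎

## References

1. J.-F. Bony, S. Fujiié, T. Ramond, M. Zerzeri, *Resonances for homoclinic trapped sets*, Astérisque 405 (2018). Numbering follows arXiv:1603.07517.
2. The same authors, *Barrier-top resonances for non globally analytic potentials*, J. Spectr. Theory 9 (2019); arXiv:1610.06384.
3. The same authors, *Microlocal kernel of pseudodifferential operators at a hyperbolic fixed point*, J. Funct. Anal. 252 (2007).
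4. The same authors, *An example of resonance instability*, arXiv:2005.10035.
5. The same authors, *Counter-examples to the fractal Weyl law for semiclassical resonances*, arXiv:2512.03773.
6. S. Fujiié, T. Ramond, *Matrice de scattering et résonances associées à une orbite hétérocline*, Ann. Inst. H. Poincaré Phys. Théor. 69 (1998).
7. C. Gérard, J. Sjöstrand, *Semiclassical resonances generated by a closed trajectory of hyperbolic type*, Comm. Math. Phys. 108 (1987). Its appendix contains the facts on escaping trajectories used in §§2.2 and 4.1.
8. A. Banyaga, R. de la Llave, C. E. Wayne, *Cohomology equations near hyperbolic points and geometric versions of Sternberg linearization theorem*, J. Geom. Anal. 6 (1996).
9. J. Sjöstrand, M. Zworski, *Quantum monodromy and semi-classical trace formulae*, J. Math. Pures Appl. 81 (2002).
10. K. Datchev, A. Vasy, *Gluing semiclassical resolvent estimates via propagation of singularities*, Int. Math. Res. Not. (2012).
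11. S. Dyatlov, M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, 2019.
12. M. Zworski, *Semiclassical Analysis*, AMS, 2012.
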